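\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sr}{\mathcal{S}}
\def\<{\langle}
\def\>{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\unskip\nobreak\hskip5pt\hbox{\vrule width4pt height6pt depth1.5pt}\medskip}

\begin{document}

\title{Minimal surfaces with a superconformal pedal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Vlachos proved that, among the $1$-isotropic minimal surfaces in
Euclidean space, those with a superconformal pedal surface are the $2$-isotropic
ones. We show that the assumption of $1$-isotropy can be removed: in any
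codimension, a pedal surface to a nonplanar minimal surface is superconformal on
some open subset if and only if the minimal surface is $2$-isotropic. Without
minimality this fails, even if the pedal surfaces with respect to all points of a
line are superconformal. On the other hand, a surface whose pedal surfaces are
superconformal for a set of points of positive measure must be minimal and
$2$-isotropic.
\end{abstract}

The second fundamental form $\alpha_f$ of a surface $f\colon M^2\to\R^n$ maps the
unit circle of each tangent plane, by $X\mapsto\alpha_f(X,X)$, onto an ellipse in
the normal space. If this \emph{ellipse of curvature} is always a circle of positive
radius, the surface is said to be \emph{superconformal}. The condition is Moebius
invariant and, away from umbilical points, describes the equality case in the
inequality of Wintgen \cite{Wi} and Guadalupe and Rodr\'iguez \cite{GR}. In $\R^4$
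these surfaces were parametrized by Dajczer and Tojeiro \cite{DT}.

In higher codimension, explicit examples come from minimal surfaces. A minimal
surface $f$ is \emph{$m$-isotropic} if $\<\partial_z^jf,\partial_z^jf\>=0$ for
$1\leq j\leq m+1$, where $z$ is a conformal coordinate and $\<\,,\>$ is extended
complex bilinearly. This says that the ellipses of curvature of order at most $m$
are circles, which we allow to reduce to points. The \emph{pedal surface} to a
surface $f$ with respect to $o\in\R^n$ is the map $g$ that takes $x\in M^2$ to the
point closest to $o$ in the affine tangent plane of $f$ at $x$.

Rouxel \cite{Ro} found that holomorphic curves in $\C^2$ have superconformal pedal
surfaces. Dajczer and Vlachos \cite{DV} considered $1$-isotropic surfaces in $\R^n$,
$n\geq 6$, that lie in no hyperplane. They proved that a pedal surface $g$ to such an
$f$ is superconformal exactly when $f$ is $2$-isotropic, and that then $g$ is
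conformal to $f$, is not S-Willmore and is not conformally equivalent to a minimal
surface. Soon after, Ma, Wang and Wang \cite[Theorem~7.1]{MWW} identified the pedal
surfaces to $1$-isotropic surfaces as adjoint transforms in the sense of \cite{Ma},
so that they are Willmore surfaces.

All of these results assume $1$-isotropy, which by \cite{DV} is the condition for
$f$ and $g$ to induce the same conformal structure. Our main result removes that
assumption, as well as the restriction on the codimension. Surfaces are always
taken to be connected.

\begin{theorem}\label{main}
Let $f\colon M^2\to\R^n$, $n\geq 3$, be a nonplanar minimal surface. A pedal surface
to $f$ is a superconformal immersion on some nonempty open subset if and only if $f$
is $2$-isotropic. In that case:
\begin{itemize}
\item[(i)] Every pedal surface to $f$ is superconformal and conformal to $f$ on an
open dense subset.
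\item[(ii)] Either $f$ is a holomorphic curve in an affine subspace $\R^4\cong\C^2$,
or it lies in no affine subspace of dimension five.
\end{itemize}
\end{theorem}

Hence the examples in \cite{Ro} and \cite{DV} are the only superconformal pedal
surfaces to minimal surfaces. What is new in Theorem \ref{main} is that
superconformality of $g$ forces $f$ to be $1$-isotropic. Unlike the result in
\cite{DV}, this is not a pointwise fact; see the last section. Although the statement
is local, our proof is global: it takes place on the Zariski closure of the
holomorphic curve whose real part is $f$.

The remaining assumption of minimality cannot be dropped. The Veronese surface in
$\mathbb{S}^4\subset\R^5$ is superconformal and is its own pedal surface with respect
to the center. In the last section we construct a non-minimal surface whose pedal
surfaces with respect to all points of a line are superconformal. Minimality does
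follow if there are enough such points.

\begin{theorem}\label{all}
Let $f\colon M^2\to\R^n$ be any smooth surface, and let $\Sigma\subset\R^n$ be the set
of points with respect to which the pedal surface is a superconformal immersion on an
open dense subset. Then either $\Sigma$ has measure zero, or $f$ is a nonplanar
$2$-isotropic minimal surface and $\Sigma=\R^n$.
\end{theorem}

\section{Preliminaries}

We write $|\cdot|$ for the Hermitian norm of $\C^n$. Locally, a minimal surface is
$f=\phi+\bar\phi$, where $\phi\colon U\subset\C\to\C^n$ is a \emph{null curve}, that is,
a holomorphic map with $\<\phi',\phi'\>=0$. We assume that $f$ is nonplanar, which
means that $\phi'\wedge\phi''\not\equiv 0$.

We treat $w=\bar z$ as an independent variable and set
$\bar F(z,w)=\overline{F(\bar w,\bar z)}$. An identity between meromorphic functions
of $(z,w)$ that holds on an open subset of the \emph{diagonal} $w=\bar z$ holds
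everywhere. Set
$$
u=\phi'(z),\quad v=\bar u(w),\quad E=\<u,v\>,\quad Q=\<u',u'\>,\quad R=\<u'',u''\>.
$$
Thus $f$ is $1$-isotropic if $Q\equiv 0$, and $2$-isotropic if $Q\equiv R\equiv 0$.

Let $\rho=\bar\rho$ be any holomorphic function of $(z,w)$ with $\rho_{zw}=E$, and define
$$
p=\rho_z,\quad q=\rho_w,\quad a=q/E,\quad b=p/E,\quad Z=au+bv,\quad g=f-Z.
$$
If $\rho=\<f,f\>/2$, then $Z$ is the tangent component of $f$ and $g$ is the pedal
surface with respect to the origin. Other choices of $\rho$ will appear in the
course of the proof. Finally, set
$$
\beta=p_z/p,\qquad \gamma=-(p/q)\beta_w,\qquad P=u'-\beta u,\qquad Y=P_z+\gamma u,
$$
$$
\Lambda=\<P,\bar P\>,\qquad \Delta=\Lambda^2-Q\bar Q,\qquad L=(\log pq)_{zw}.
$$
From $p_w=q_z=E$ we obtain $E_z=\beta E-q\gamma$, and then
\be\label{basic}
\<P,v\>=-q\gamma,\qquad a_z=1-a\beta+a^2\gamma,\qquad b_z=ab\gamma.
\ee
Since $P_w=-\beta_wu$, differentiating the first equation with respect to $w$ gives
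\be\label{lam}
\Lambda=-(q/p)(p\gamma)_w.
\ee
We also have $P=\eta-a\gamma u$, where $\eta=u'-(E_z/E)u$ is orthogonal to $u$ and $v$.
Hence
\be\label{lam2}
Q=\<P,P\>=\<\eta,\eta\>,\qquad \Lambda=\<\eta,\bar\eta\>+Eab\gamma\bar\gamma.
\ee
Let $\Sr$ denote the reflection in the hyperplane orthogonal to $Z$.

\begin{lemma}\label{forms}
The map $g$ is an immersion on an open dense subset, where
\begin{gather*}
ds_g^2=a^2Q\,dz^2+2ab\Lambda\,dz\,dw+b^2\bar Q\,dw^2,\\
\alpha_g=\frac{2Z^\perp}{\<Z,Z\>}\,ds_g^2-aN\,dz^2-b\bar N\,dw^2.
\end{gather*}
Here $\perp$ denotes the component normal to $g$ and $N=(\Sr Y)^\perp$. Moreover,
neither $\Delta$ nor $\<N,\bar N\>$ vanishes identically.
\end{lemma}

\proof We have $\<P,u\>=0$, $\<Y,u\>=-Q$, $\<Y,v\>=-q\gamma_z$ and $\<Z,Z\>=2ap=2bq$. Thus
$$
\Sr P=P+\gamma Z,\qquad \Sr Y=Y+(\gamma_z+Q/p)Z.
$$
Now (\ref{basic}) gives $g_z=-a\,\Sr P$, and the expression for the metric follows. On
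the diagonal $\Lambda=|P|^2\not\equiv 0$, so $\gamma\not\equiv 0$ by (\ref{lam}). By
(\ref{lam2}) we have $\Lambda\geq|Q|$ there, with strict inequality on an open dense
subset. On that subset $\Delta>0$ and $g$ is an immersion.

Modulo the tangent plane of $g$ we have $Z_z\equiv u$ and $Z_w\equiv v$. Using
(\ref{lam}), we obtain
$$
g_{zz}\equiv-a(Y+\gamma_zZ)=-a\,\Sr Y+aQZ/p,\qquad
g_{zw}\equiv-a(\gamma_w+\gamma/b)Z=a\Lambda Z/q,
$$
which is the expression for $\alpha_g$.

If $\<N,\bar N\>\equiv 0$, then $N=0$ on the diagonal. Hence $g$ is locally a piece of
a plane or of a round sphere, with mean curvature vector $H=2Z^\perp/|Z|^2$. If $H=0$,
then $f=g+Z$ lies in that plane. Otherwise $Z$ is parallel to the three-dimensional
space containing the sphere and $|Z-H/|H|^2|=1/|H|$, so $f$ lies in the sphere. Both
cases are impossible.\qed

Since $\Sr$ is an isometry, the inner products of $N$ and $\bar N$ are those of the
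components of $Y$ and $\bar Y$ orthogonal to $P$ and $\bar P$. From the definitions
and (\ref{basic}),
$$
\<Y,P\>=Q'/2,\qquad \<Y,\bar P\>=\Lambda_z,\qquad
\<Y,Y\>=R-\beta Q'+(\beta^2+2\beta_z-2\gamma)Q.
$$
Moreover, (\ref{lam}) and $p\beta_w=-q\gamma$ give
$Y_w=-\beta_wP+(q\gamma_z/p-\Lambda/q)u$. Therefore
$$
\<Y,\bar Y\>=\Lambda_{zw}-\<Y_w,\bar P\>+\bar\gamma\<Y,v\>=\Lambda_{zw}+\Lambda L.
$$
If $Q\equiv 0$, the projection of $Y$ onto the span of $P,\bar P$ is a multiple of the
isotropic vector $P$, and $\<N,N\>=R$. If $Q\not\equiv 0$, set
$$
\sigma=\frac{\Delta}{\Lambda^2},\qquad \ell=\frac{\Lambda_z}{\Lambda}-\frac{Q'}{2Q},
\qquad\mbox{so that}\quad\sigma_z=2(1-\sigma)\ell.
$$
The projection of $Y-(Q'/2Q)P$ onto that span is $\Lambda\ell(\Lambda P-Q\bar P)/\Delta$.
It follows that
\be\label{NN}
\<N,N\>=Q(T+\ell^2/\sigma),\qquad \<N,\bar N\>=\Lambda(L+D),
\ee
where
$$
T=\frac{R}{Q}-\frac{Q'^2}{4Q^2}-\beta\frac{Q'}{Q}+\beta^2+2\beta_z-2\gamma,\qquad
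D=\ell_w-\frac{1-\sigma}{\sigma}\,\ell\bar\ell.
$$

\begin{lemma}\label{eqs}
If $Q\equiv 0$, then $g$ is superconformal on an open dense subset when $R\equiv 0$, and
on no nonempty open subset otherwise. If $Q\not\equiv 0$ and $g$ is superconformal on a
nonempty open subset, then
\begin{align}
b^2\bar Q^2\<N,N\>&=a^2Q^2\<\bar N,\bar N\>,\label{S1}\\
b\,\bar Q^2\<N,\bar N\>&=a(Q\bar Q-2\Lambda^2)\<\bar N,\bar N\>.\label{S2}
\end{align}
\end{lemma}

\proof The ellipse of curvature is a circle or a point if and only if $\alpha_g(X,X)$ is
isotropic for every complex tangent vector $X$ with $ds^2_g(X,X)=0$. If $Q\equiv 0$,
these vectors are the multiples of $\partial_z$ and $\partial_w$. The first claim then
follows from $\<N,N\>=R$ and $N\not\equiv 0$.

Let $Q\not\equiv 0$. At a generic point, the two isotropic directions
$X=x\partial_z+y\partial_w$ give distinct values of $(x^2:y^2)$, because
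$\Lambda\Delta\neq 0$. The expressions
$$
a^2\<N,N\>x^4+2ab\<N,\bar N\>x^2y^2+b^2\<\bar N,\bar N\>y^4
$$
and $(a^2Qx^2+b^2\bar Qy^2)^2-4a^2b^2\Lambda^2x^2y^2$ are quadratic forms in $(x^2,y^2)$
that vanish at both values. Hence they are proportional, and this gives (\ref{S1}) and
(\ref{S2}).\qed

The above equations still make sense if $\bar\phi(w)$ is replaced by an unrelated null
curve, the barred quantities being defined by exchanging the roles of the two curves.
They are invariant under separate changes of the parameters $z$ and $w$. Indeed, a
change of $z$ multiplies $a,\Lambda,N,Q$ by the powers $-1,2,3,4$ of its derivative and
leaves $b,\bar N,\bar Q$ unchanged, and similarly for $w$.

We conclude with a standard fact on tangent cones, in the spirit of Whitney \cite{Wh}.

\begin{lemma}\label{blow}
Let $W\subset\C^n$ be an irreducible affine variety of dimension $d\geq 1$, and let
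$x_0\in W$.
\begin{itemize}
\item[(i)] Any finite extension of $\C(W)$ is the function field of a variety whose
smooth part contains a polydisc, with coordinates $(\epsilon,s)\in\C\times\C^{d-1}$, on
which the natural map to $W$ has the form $x_0+\epsilon^j\chi(\epsilon,s)$. Here $j\geq 1$,
the map $\chi$ is holomorphic, and $\chi,\chi_{s_1},\dots,\chi_{s_{d-1}}$ are linearly
independent.
\item[(ii)] Let $F\colon\C^n\to\R$ be smooth and let $F|_W$ attain its minimum at $x_0$.
Then the gradient of $F|_W$ tends to zero along some sequence of regular points of $W$.
\end{itemize}
\end{lemma}

\proof Normalize the blow-up of $W$ at $x_0$ in the given field. The result is finite
over the blow-up and smooth in codimension one. Near a generic point of a component of
the preimage of $x_0$, the ideal of $x_0$ is generated by a power $\epsilon^j$ of a
coordinate, and this defines $\chi\neq 0$. The map $[\chi(0,s)]$ from that component
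to $\PP^{n-1}$ is finite, hence generically an immersion. This proves $(i)$.

For $(ii)$, use $(i)$ with the trivial extension. Since the argument of $\epsilon$ is
arbitrary, $dF_{x_0}$ vanishes on the line $\C\chi(0,s)$ for every $s$. Thus it vanishes
on the complex span of $\chi,\chi_{s_1},\dots,\chi_{s_{d-1}}$ at $(0,0)$. That span is a
limit of tangent spaces to $W$ at regular points tending to $x_0$, since these are
spanned by $j\chi+\epsilon\chi_\epsilon$ and the $\chi_{s_i}$.\qed

\section{The proofs}

In the next two lemmas we assume that $\rho=\<f,f\>/2$, that $Q\not\equiv 0$, and that
(\ref{S1}) and (\ref{S2}) hold. Our goal is a contradiction.

Let $\K$ be the field of meromorphic functions of $z$ generated over $\C$ by the
components of $\phi$ and all their derivatives, and let $\bar\K$ be the conjugate field
of functions of $w$. We regard $\K\otimes_\C\bar\K$ as the ring of finite sums
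$\sum F_i(z)G_i(w)$ with $F_i\in\K$ and $G_i\in\bar\K$. Functions of finite rank of this
kind have long been used for rigidity problems in Kaehler geometry; see Umehara \cite{Um}.

\begin{lemma}\label{rank}
There is an integer $k\geq 2$ such that $h=E^k\Lambda/(pq)$ belongs to $\K\otimes\bar\K$.
\end{lemma}

\proof The ring $\RR=(\K\otimes\bar\K)[1/E]$ contains $p$ and $q$ and is closed under
$\partial_z$ and $\partial_w$. We must show that it contains $\Lambda/(pq)$. We start
with two general facts.

First, a nonzero ideal of $\RR$, or of a localization of $\RR$, that is closed under
$\partial_w$ is the whole ring. This is the usual Wronskian argument of differential
algebra. The ideal contains some $F=\sum F_iG_i$ with $F_1\neq 0$ and the $G_i$ linearly
independent over $\C$. Their Wronskian is a nonzero element of $\bar\K$, so the unit
$F_1$ is a $\bar\K$-linear combination of $F,F_w,F_{ww},\dots$

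Second, the ideal $q\RR$ is radical. In fact, $\RR$ is integrally closed, being a directed
union of coordinate rings of smooth affine varieties. If $F^2=qG$ with $F,G\in\RR$, then
differentiating gives
$$
E(F/q)^2-2F_z(F/q)+G_z=0,
$$
and hence $F/q\in\RR$.

Let $\OO$ be the localization of $\RR$ at a minimal prime ideal over $q\RR$. By the second
fact, its maximal ideal is $q\OO=a\OO$. By the first, $\bigcap_ia^i\OO=0$ and $a_w$ is a
unit. Thus $\OO$ is a discrete valuation ring, and we write $O(a^i)$ for elements of
$a^i\OO$. We have $a_z=1-aE_z/E=1+O(a)$. Since $b_w=1-bE_w/E$, the order $r$ of $b$ is $0$
or $1$, and if $r=1$ then $b_z$ is a unit.

We claim that $b_z$ is not a unit. Suppose otherwise. Since $\gamma=b_z/(ab)$ and
$\bar\gamma=a_w/(ab)$, we see from (\ref{lam2}) that $\Lambda$ has order $-1-r$. Thus
$pq\Lambda$ is a unit, and
$$
1-\sigma=O(a^2),\qquad \ell=-(1+r)/a+O(1),\qquad \bar\ell=O(a^{-1}).
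$$
Therefore $L+D=(\log pq\Lambda)_{zw}+O(1)=O(1)$, and $\<N,\bar N\>=O(a^{-1-r})$ by
(\ref{NN}). Equations (\ref{S1}) and (\ref{S2}) imply
$$
b(Q\bar Q-2\Lambda^2)\<N,N\>=aQ^2\<N,\bar N\>,
$$
and so $\<N,N\>=O(a^2)$. On the other hand, $\beta=r/a+O(1)$ and $\gamma=r/a^2+O(a^{-1})$.
Hence
$$
\frac{\<N,N\>}{Q}=T+\frac{\ell^2}{\sigma}=\frac{r^2-4r+(1+r)^2}{a^2}+O(a^{-1})
=\frac{1}{a^2}+O(a^{-1})
$$
for both values of $r$. As $Q$ is a unit, this contradiction proves the claim.

It follows that $p$ is a unit and that $\gamma\in\OO$. By (\ref{lam}),
$$
\Lambda/(pq)=-(p\gamma)_w/p^2\in\OO.
$$
By conjugation, the same holds at the minimal primes over $p\RR$. Now write
$\Lambda/(pq)=F/(p^iq^j)$ with $F\in\RR$. If $j>0$, then $F$ lies in every minimal prime
over the radical ideal $q\RR$, so a factor $q$ cancels. The same applies to $p$, and thus
$\Lambda/(pq)\in\RR$.\qed

Let $W\subset\C^n$ be the Zariski closure of $\phi(U)$, and let
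$W_1\subset W\times\PP^{n-1}$ be that of the curve $(\phi,[u])$. Both are irreducible. If
$(x,[y])\in W_1$ and $x$ is a regular point of $W$, then $y$ is tangent to $W$ at $x$,
since $dF_\phi(u)=0$ for every polynomial $F$ vanishing on $W$.

\begin{lemma}\label{center}
There are $x_0\in W$ and $c>0$ such that, up to an additive constant,
$\rho=\<\phi-x_0,\bar\phi-\bar x_0\>$, and
\be\label{angle}
|\<y,\bar x-\bar x_0\>|\geq c\,|y|\,|x-x_0|\quad\mbox{for all}\;\;(x,[y])\in W_1.
\ee
\end{lemma}

\proof The function in Lemma \ref{rank} satisfies $h=\bar h$. Thus
$h=\sum c_{ij}h_i\bar h_j$, where the $h_i\in\K$ are linearly independent and $(c_{ij})$ is
an invertible constant matrix. Let $\J$ be the Zariski closure of the curve of jets
$(\phi,u,u',\dots,u^{(m)})$, with $m\geq 1$ so large that the $h_i$ are rational functions on
$\J$. We keep the names $\phi,u,u'$ for the coordinates of a point $\omega\in\J$. The identity
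\be\label{id}
(pq)^2h=E^k\<pP,q\bar P\>,\qquad\mbox{where}\quad pP=\<f,u\>u'-\<f,u'\>u,
\ee
holds on $\J\times\bar\J$, because the product of the two curves is Zariski dense there. We
evaluate it in two ways. Below, $\omega$ varies in a dense subset of $\J$ where the $h_i$ are
regular and the quantities by which we divide do not vanish. The sign $\lesssim$ denotes an
inequality up to a constant factor independent of $\omega$.

First take $\omega$ in the first factor and the jet of $\bar\phi$ at $w$ in the second. Each
of $p,q,h,E,pP,q\bar P$ becomes a function of $w$ that lies in a finite dimensional space
independent of $\omega$. Let $\|\cdot\|$ be the supremum norm over a fixed closed disc on
which the $\bar h_j$ are holomorphic. By compactness of the unit spheres of these spaces, the
norm of a product is comparable to the product of the norms.

Let $V\subset\C^n$ be the span of $u(U)$. On $\J$ the coordinate $u$ lies in $V$, and $\phi$
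lies in a fixed translate of $V$. The linear map $y\mapsto\<y,v(\cdot)\>$ is injective on $V$,
since the vectors $v(w)$ span $\bar V$. Hence $\|E\|$ is comparable to $|u|$. From $E=p_w$ and
$q\bar P=qv'-q_wv$ we get $|u|\lesssim\|p\|$ and $\|q\bar P\|\lesssim\|q\|$. Then (\ref{id})
yields
$$
\|q\|\,\|h\|\lesssim|u|^{k-2}\|pP\|.
$$

Next evaluate at $(\omega,\bar\omega)$. There $E=|u|^2$ and $pq=|\<\phi+\bar\phi,u\>|^2$, while
$$
\Lambda=|u'-\beta u|^2\geq\frac{|u\wedge u'|^2}{|u|^2},\qquad
|h|\lesssim\sum|h_i(\omega)|^2\lesssim\|h\|^2.
$$
Thus $|u|^{k-1}|u\wedge u'|\lesssim|\<\phi+\bar\phi,u\>|\,\|h\|$. Combining both estimates,
we obtain
\be\label{est}
|u|\,|u\wedge u'|\,\|q\|\lesssim|\<\phi+\bar\phi,u\>|\,\|pP\|.
\ee

The function $q$ depends on $\omega$ only through its first coordinate $x\in W$, by the
injective affine map $x\mapsto\<x+\bar\phi(\cdot),v(\cdot)\>$. We claim that this map has a zero
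$x_0\in W$. If not, then $1+|\phi|\lesssim\|q\|$ because $W$ is closed. Since
$\|pP\|\lesssim(1+|\phi|)|u\wedge u'|$, estimate (\ref{est}) and continuity give $c>0$ with
$$
|\<x+\bar x,y\>|\geq c\,|y|\quad\mbox{for all}\;\;(x,[y])\in W_1.
$$
As $W_1$ projects onto $W$, the gradient of the restriction of $|x+\bar x|^2/2$ to $W$ has norm
at least $2c$ at every regular point. Hence the gradient of the restriction of
$$
F(x)=|x+\bar x|^2/2+c\sqrt{1+|x|^2}
$$
has norm at least $c$ there. But $F$ attains a minimum on $W$, in contradiction with
Lemma~\ref{blow}. This proves the claim.

It follows that $q=\<\phi-x_0,v\>$ and $p=\<u,\bar\phi-\bar x_0\>$, which is the first
assertion. Now $|\phi-x_0|\lesssim\|q\|$ and, since $p_z=\<u',\bar\phi-\bar x_0\>$, we have the
better bound $\|pP\|\lesssim|u\wedge u'|$. The two expressions for $p$ agree on $\J\times\bar\J$,
so (\ref{est}) gives (\ref{angle}).\qed

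The next lemma rules out the case in which the curve itself passes through $x_0$.

\begin{lemma}\label{branch}
Let $\varphi(t)$ be a null curve defined near $t=0$, possibly branched there, with
$\varphi(0)=0$ and $Q\not\equiv 0$. If $\rho=\<\varphi,\bar\varphi\>$, then (\ref{S1}) and
(\ref{S2}) cannot both hold.
\end{lemma}

\proof Suppose that they do. Let $\tau$ be the variable conjugate to $t$. We use the parameters
$z=\log t$ and $w=\log\tau$, so that $\partial_z=t\partial_t$ and $\partial_w=\tau\partial_\tau$.
We write $F\approx c(t\tau)^i$ if $F/(t\tau)^i$ is holomorphic near $(0,0)$ with value $c$ at that
point. We write $F=O(t^i)$ if the meromorphic function $F$ has order at least $i$ along $t=0$.
Neither $\partial_z$ nor $\partial_w$ lowers this order.

In a suitable unitary basis, the nonzero components of $\varphi$ vanish to distinct orders
$j<k<\cdots$ with $j\geq 1$. There are at least two of them because $Q\not\equiv 0$. We may choose
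$t$ so that the first is $t^j$. Then $\rho-(t\tau)^j\approx c_0(t\tau)^k$ with $c_0>0$. Setting
$s=k-j$ and $c=c_0ks^2/j>0$, we find
$$
a\approx 1/j,\quad b\approx 1/j,\quad\beta\approx j,\quad\beta_w\approx c(t\tau)^s,\quad
\gamma\approx-c(t\tau)^s,\quad L\approx 2c(t\tau)^s.
$$
By (\ref{lam}) we have $\Lambda\approx jkc\,(t\tau)^k$. Since $|Q|\leq\Lambda$ on the diagonal,
the order $\kappa$ of $Q$ at $t=0$ satisfies $\kappa\geq 2k$. Thus $\sigma$ is holomorphic near
$(0,0)$, and it is nonnegative on the diagonal. Moreover,
\be\label{Tw}
T_w=(2\beta-Q'/Q)\beta_w+2\beta_{zw}-2\gamma_w\approx(2k+2s-\kappa)\,c\,(t\tau)^s.
\ee

Let $m$ be the order of $\Theta=\sigma/(1-\sigma)$ along $t=0$. Then
$$
2\ell/\sigma=\Theta_z/\Theta=m+O(t),\qquad 2\bar\ell/\sigma=\Theta_w/\Theta=O(1).
$$
Since $\bar T$ and $\bar\ell$ are $O(1)$, the conjugate of (\ref{NN}) gives
$\<\bar N,\bar N\>=O(1)$. Hence (\ref{S1}) and (\ref{S2}) yield
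\be\label{two}
T+\ell^2/\sigma=O(t^\kappa),\qquad L+D=O(t^k).
\ee
From $\sigma_w=2(1-\sigma)\bar\ell$ we get $(\ell^2/\sigma)_w=(2\ell/\sigma)D$. As $k\geq s+1$, it
follows from (\ref{two}) that $T_w=mL+O(t^{s+1})$. Comparing with (\ref{Tw}), we obtain
$$
2k+2s-\kappa=2m.
$$

If $\kappa>2k$, then $m=2k-\kappa<0$, and the last equation reads $2s=m$, which is absurd.
Thus $\kappa=2k$ and $m=s$. Then $1-\sigma$ does not vanish at $(0,0)$ and $t^s$ divides $\sigma$.
Since $\sigma=\bar\sigma$, we have $\sigma\approx c_1(t\tau)^s$ with $c_1\geq 0$. Now
$\ell=s\sigma/2+O(t^{s+1})$, and therefore
$$
D=\ell_w-\frac{\ell}{2\sigma}\,\sigma_w=\frac{s}{4}\,\sigma_w+O(t^{s+1}).
$$
The coefficient of $(t\tau)^s$ in $L+D$ is thus $2c+s^2c_1/4>0$, contradicting (\ref{two}).\qed

\noindent\emph{Proof of Theorem \ref{main}:} Assume that the pedal surface with respect to the
origin is superconformal on an open subset and that $Q\not\equiv 0$. Take $x_0$ as in
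Lemma~\ref{center} and set $\varphi=\phi-x_0$. Then (\ref{S1}) and (\ref{S2}) hold for $\varphi$
with $\rho=\<\varphi,\bar\varphi\>$.

By (\ref{angle}), the fiber of $W_1$ over any $x\neq x_0$ is a projective variety that misses a
hyperplane, and hence is finite. Thus $\C(W_1)$ is a finite extension of $\C(W)$. Take a
nonconstant component of $\phi$ as the parameter $z$. Then $\C(W_1)=\C(\phi,u)$, and this field is
closed under $d/dz$ because $u$ is algebraic over $\C(\phi)$. So $d/dz$ defines a rational vector
field $\xi_0$ on every variety with that function field.

Lemma \ref{blow} applied to this field gives a polydisc on which $\varphi=\epsilon^j\chi$. After
moving its center to a generic point of $\{\epsilon=0\}$ and shrinking it, the product $\xi$ of
$\xi_0$ with a suitable integer power of $\epsilon$ is holomorphic and nowhere zero. We call the
restriction of $\varphi$ to an integral curve of $\xi$ a \emph{leaf}. Every leaf is a null curve,
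and the function $Q$ computed along the leaves does not vanish identically on the polydisc.

For two null curves $\varphi_1(z)$ and $\bar\varphi_2(w)$, take
$\rho=\<\varphi_1,\bar\varphi_2\>$. After multiplication by $\Delta(Epq)^i$ for large $i$,
equations (\ref{S1}) and (\ref{S2}) become polynomial in the jets of the two curves. They hold for
$(\varphi,\bar\varphi)$, and so they are identities in $\C(W_1)\otimes\overline{\C(W_1)}$. By their
invariance under changes of parameters and by continuity, they hold whenever $\varphi_1$ and
$\varphi_2$ are leaves.

If $\xi$ is transversal to $\{\epsilon=0\}$ at some point, then the integral curves that cross this
hypersurface fill an open set. One of them gives a leaf with $Q\not\equiv 0$ that passes through
the origin, and this contradicts Lemma \ref{branch}.

Hence $\xi$ is tangent to $\{\epsilon=0\}$. The leaf starting at $(\epsilon,s)=(\delta,0)$ then has
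the form $\delta^j\chi_\delta(z)$, with $\chi_\delta(z)$ holomorphic in $(\delta,z)$. The curve
$\chi_0$ is null. It is a nowhere zero multiple of $\chi$ along an integral curve contained in
$\{\epsilon=0\}$, so $\chi_0\wedge\chi_0'\neq 0$ by Lemma \ref{blow}.

We claim that $\chi_0$ is not part of a line $c_0+\C c_1$. Consider the closure in
$\PP^{n-1}\times\PP^{n-1}$ of the set of pairs $([x-x_0],[y])$ with $(x,[y])\in W_1$ and $x\neq x_0$.
It is an algebraic set that contains the curve $([\chi_0],[\chi_0'])$. By (\ref{angle}), it contains
no pair of points that are orthogonal for the Hermitian product. If the claim were false, then $c_0$
and $c_1$ would be independent and this set would contain $([c_0+tc_1],[c_1])$ for all $t\in\C$. One
of these pairs is orthogonal, which proves the claim.

Write the polynomial form of (\ref{S2}) as $\bar Q^2F=G$, where
$$
F=\Delta(Epq)^i\,b\,\<N,\bar N\>.
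$$
Multiplying $\varphi_1$ by a constant multiplies $P$ and $Y$ by that constant and leaves
$a,b,\bar P,\bar Y$ unchanged, and similarly for $\bar\varphi_2$. Thus $F$ and $G$ are homogeneous in
each curve, and the degree of $G$ in $\varphi_1$ exceeds that of $F$ by one. Taking
$\varphi_1=\delta^j\chi_\delta$ and letting $\delta\to 0$, we get $\bar Q^2F(\chi_0,\bar\varphi_2)=0$
for every leaf $\varphi_2$. Since $Q\neq 0$ on a dense subset of the polydisc,
$F(\chi_0,\bar\varphi_2)=0$ for every leaf. Taking now $\varphi_2=\delta^j\chi_\delta$ and letting
$\delta\to 0$, we get $F(\chi_0,\bar\chi_0)=0$. This contradicts Lemma \ref{forms} for the nonplanar
minimal surface $\chi_0+\bar\chi_0$ with $\rho=\<\chi_0,\bar\chi_0\>$.

We have proved that $Q\equiv 0$. The equivalence in the statement and part $(i)$ now follow from
Lemmas \ref{forms} and \ref{eqs} and analyticity. For part $(ii)$, observe that $u,u',u''$ span an
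isotropic subspace when $Q\equiv R\equiv 0$. If this subspace has dimension three at some point,
then the affine hull of $f$ has dimension at least six. Otherwise $u$ and $u'$ span a constant
isotropic plane, and $f$ is a holomorphic curve in some $\R^4$.\qed

\noindent\emph{Proof of Theorem \ref{all}:} Assume that $\Sigma$ does not have measure zero. Then $f$
is nonplanar, and by Theorem \ref{main} it suffices to show that $f$ is minimal. Let $g_o$ be the pedal
surface with respect to $o$, and set $\alpha=\alpha_f$. Using a countable basis of $M^2$, we find a
dense set of points $x$ with the following property: the set of $o$ for which $g_o$ is a superconformal
immersion at $x$ does not have measure zero. Fix such an $x$.

The $2$-jet of $g_o$ at $x$ is an affine function of $o$. The ellipse of curvature of an immersion $g$
is a circle or a point exactly when the quadratic form $ds^2_g(X,X)$ divides the quartic form
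$\<\alpha_g(X,X),\alpha_g(X,X)\>$. This is an algebraic condition on $o$. Hence it holds at $x$ for
every $o$ such that $g_o$ is an immersion at $x$.

Write $f-o=f_*Z+\nu$ with $\nu$ normal, so that $g=g_o=o+\nu$. As in \cite{DV}, differentiating gives
$$
\nabla_XZ=X+A_\nu X,\qquad g_*X=-f_*A_\nu X-\alpha(X,Z),
$$
where $A_\nu$ is the shape operator. Some shape operator at $x$ is invertible. Otherwise they would all
be multiples of a single singular one, and no $g_o$ would be an immersion at $x$.

Take a normal vector $\nu$ at $x$ with $A_\nu$ invertible, and choose $o=f(x)-t\nu$ with $t\neq 0$. Then
$Z=0$ at $x$, and there
$$
g_*=-tf_*A_\nu,\qquad \alpha_g(X,X)=-\alpha(X,X)-2t\,\alpha(X,A_\nu X).
$$
Let $\partial\neq 0$ be an isotropic complex tangent vector for $f$ at $x$. Then $X=A_\nu^{-1}\partial$
is isotropic for $g$, so $\alpha_g(X,X)$ is isotropic. Letting $t\to 0$, we obtain
\be\label{quartic}
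\<\alpha(X,X),\alpha(X,X)\>=0.
\ee
This quartic form is not zero, so it vanishes on finitely many complex lines. Hence
$A_\nu^{-1}\partial$ spans a fixed line $\C X_0$ for $\nu$ in an open set. Then
$\<A_\nu X_0,\partial\>=0$ for all normal vectors $\nu$, that is, $\alpha(X_0,\partial)=0$.

If $X_0\in\C\bar\partial$, then the mean curvature vanishes at $x$. Otherwise, the symmetric products
$X_0\cdot\partial$ and $\bar X_0\cdot\bar\partial$ are linearly independent and $\alpha$ vanishes on
both. Thus $\alpha$ takes values in a single real normal direction, and (\ref{quartic}) gives
$\alpha(X_0,X_0)=0$. Since $A_\nu X_0$ spans $\C\partial$ for some $\nu$, we get $\<\partial,X_0\>=0$.
Hence $X_0\in\C\partial$ and $x$ is umbilical.

Consequently, if $f$ were not minimal, an open piece of it would lie in a round sphere in some $\R^3$.
The pedal surfaces to that piece lie in the same $\R^3$, so none of them is superconformal. This is a
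contradiction.\qed

\section{Final comments}

Theorem \ref{all} does not extend to all infinite sets $\Sigma$. Consider the flat surface in
$\R\times\C^4\cong\R^9$ given by
$$
f(x,y)=\Big(\frac{2x}{\sqrt3},\;r_1e^{ik_1x},\;r_2e^{ik_2x},\;
\frac{e^{i(x+\sqrt3y)}}{\sqrt2},\;\frac{e^{i(x-\sqrt3y)}}{\sqrt2}\Big),
$$
where $k_1^2=1/3$, $k_2^2=22/3$, $r_1^2k_1^2=20/7$ and $r_2^2k_2^2=1/7$. It is not minimal and lies in
no hyperplane. Its second derivatives are orthogonal to its first and third derivatives, and inner
products involving an odd number of derivatives in $y$ vanish. Moreover, $|f_x|^2=16/3$ and
\begin{gather*}
|f_y|^2=|f_{xx}|^2=|f_{xy}|^2=\<f_{xx},f_{yy}\>=|f_{xxy}|^2=\<f_{xxx},f_{xyy}\>=3,\\
|f_{yy}|^2=|f_{xxx}|^2=|f_{xyy}|^2=9.
\end{gather*}
The pedal surface with respect to the origin is $g=f-(x/4)f_x$, and its metric is
$3(1+x^2/16)(dx^2+dy^2)$. For $X=\partial_x+i\partial_y$ we have, in the complexification of $\R^9$,
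$$
XXg=\Big(\frac12f_{xx}+\frac{3i}{2}f_{xy}-f_{yy}\Big)-\frac{x}{4}\big(f_{xxx}+2if_{xxy}-f_{xyy}\big).
$$
The two terms in parentheses are isotropic and mutually orthogonal. The tangent component of $XXg$ is a
multiple of $Xg$, so $\alpha_g(X,X)$ is isotropic. It never vanishes, because $XXg\neq 0$ has zero first
coordinate while $Xg$ does not. Thus $g$ is superconformal. Since $f$ is invariant under screw motions
along the first coordinate axis, $\Sigma$ contains that axis. We do not know how large the dimension of
$\Sigma$ can be for a non-minimal surface that lies in no hyperplane.
\medskip

There is no pointwise version of Theorem \ref{main}. At a point where $aQ\Delta\neq 0$, the proof of
Lemma \ref{eqs} shows that the ellipse of curvature of $g$ is a circle or a point exactly when
$$
\<N,N\>=\lambda|N|^2,\qquad\mbox{where}\quad\lambda=\frac{aQ^2}{b(|Q|^2-2\Lambda^2)}
\quad\mbox{satisfies}\quad|\lambda|<1.
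$$
After adding two dimensions to the ambient space, we may add to $u''$ at that point any vector $\zeta$
of the new $\C^2$ and still have the jet of a null curve. This adds $\zeta$ to $N$ and leaves $\lambda$
unchanged. Since $\<\zeta,\zeta\>$ can be any number of modulus at most $|\zeta|^2$, the equation has
solutions with $|\zeta|$ large.
\medskip

Theorem \ref{main} has a version for every order of isotropy. Say that a surface $g$, not necessarily
minimal, is isotropic of order $m\geq 1$ if $\<\partial_z^jg,\partial_z^jg\>=0$ for $1\leq j\leq m+1$ in
its own conformal coordinates. \emph{A pedal surface to a nonplanar minimal surface $f$ is isotropic of
order $m$ if and only if $f$ is $(m+1)$-isotropic.} Indeed, by Lemma \ref{forms} and Theorem \ref{main}
either condition gives $Q\equiv 0$, so that $z$ is a conformal coordinate for both surfaces and we are in
the setting of \cite{DV} and \cite{MWW}. From $g_z=-a\eta-b_zv$ and $\<\eta,v\>=0$ we obtain
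$$
\<\partial_z^jg,\partial_z^jg\>=\<\partial_z^{j-1}(a\eta),\partial_z^{j-1}(a\eta)\>.
$$
If $\<u^{(i)},u^{(i)}\>\equiv 0$ for all $i<j$, the right-hand side equals $a^2\<u^{(j)},u^{(j)}\>$, and
the statement follows by induction.

\end{document}
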